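\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\B{{\mathbb B}}
\def\D{{\mathbb D}}
\def\e{\varepsilon}
\def\a{\alpha}
\def\Re{\operatorname{Re}}
\def\Cone{\operatorname{Cone}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\title{The Milnor fiber from a slice\\ and a single Morse function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ and $g$ be holomorphic functions on a complex analytic germ $(X,0)$, where $g$ has an isolated critical point with respect to $f$. L\^e, Nu\~no-Ballesteros and Seade proved that the Milnor fiber $F_f$ is homeomorphic to $F_{g,f}\times D^2$ with stratified Morse data attached, one for each critical point of a relative Morsification of $g$. We give a short proof under the same hypotheses. It uses one explicit function, which has $F_{g,f}\times D^2$ and $F_f$ among its sublevel sets and whose critical points in between are those of the Morsification. The general L\^e--Greuel formula follows.
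\end{abstract}

\section*{Introduction}

A classical way to study a Milnor fiber is to cut it with a second function and to rebuild it from the section by Morse theory. The technical difficulty lies at the boundary. The modulus of the second function is not constant there, so its sublevel sets are truncated by the Milnor sphere. The usual remedy is to do Morse theory in a polydisc or a tube, and to prove separately that this neighborhood can be exchanged for a ball. The purpose of this paper is to remove that difficulty by changing the Morse function.

Let $(X,0)\subset(\C^N,0)$ be a complex analytic germ and let $f,g\colon(X,0)\to(\C,0)$ be holomorphic. Fix a Whitney stratification $(S_\a)$ adapted to $f^{-1}(0)$, and assume that $g$ has no stratified critical point on $f^{-1}(0)\setminus\{0\}$. The singularities of $X$ and of $f$ are arbitrary. Write $F_f$ and $F_{g,f}$ for the Milnor fibers of $f$ and of $\Phi=(g,f)$, and let $g_t$ be a Morsification of $g$ relative to $f$.

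The main theorem of L\^e, Nu\~no-Ballesteros and Seade \cite[\S5.3]{LNS} says that, up to homeomorphism, one builds $F_f$ from $F_{g,f}\times D^2$ by attaching $\delta_\a$ copies of the Morse data of each stratum. Here $\delta_\a$ counts the critical points of $g_t$ on $S_\a\cap F_f$. We prove this as Theorem~\ref{main}.

Put $h=g_t-u$, where $u$ is a small regular value of $g$ on $F_f$. Let $\e$ be the radius of the Milnor ball, and let $\rho$ be a smooth function that vanishes up to $\e/2$, then increases, and equals $1$ at $\e$. We apply stratified Morse theory to
\[
\psi=|h|^2+\rho(\|x\|)\,(1-|h|^2).
\]
The set $\{\psi\le1\}$ is exactly the Milnor ball, so the boundary of $F_f$ is a level set. A low sublevel set is a product $F_{g,f}\times D^2$. In the inner half of the ball $\psi=|h|^2$. In the outer half $d\psi$ is a nonnegative combination of $d|h|^2$ and $d\|x\|^2$, and a curve selection argument shows that it does not vanish on the strata of the fiber.

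The attaching theorem originates with L\^e \cite{Le}, for smooth $X$ and a general linear form $g$. Siersma \cite{Siersma} and Tib\u{a}r \cite{Tibar} obtained bouquet decompositions for isolated singularities on singular spaces; see also Zach \cite{Zach}. Massey \cite{Massey1,Massey2} proved cohomological versions for very general pairs $(f,g)$, and formulas for the Euler characteristic appear in \cite{DG,CMSS}. To our knowledge, \cite{LNS} contains the only earlier proof of the homeomorphism statement in the present generality.

That proof first treats general linear forms, using polar curves and Cerf diagrams, and constructs a rugose vector field to compare a tube with the ball. It then builds a Thom stratification of $\Phi$, adapting \cite{GLN}, and repeats the linear argument for $g_t$. None of these steps is needed here. We keep four general results that are also used in \cite{LNS}: Thom's condition for the single function $f$, the Curve Selection Lemma, the First Isotopy Lemma, and the main theorem of stratified Morse theory. No result of \cite{LNS} is used.

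Several ideas below are borrowed. The curve selection argument is Milnor's \cite[Corollary~3.4]{Milnor}. Variants of it occur in \cite[Lemma~3.6]{LNS} and in \cite[\S4]{DG}, where it is also carried from the special fiber to nearby ones. Interpolating between two functions that define neighborhoods is familiar from Durfee \cite{Durfee}, and treating the radius as a parameter is an instance of ``moving the wall'' \cite[Part~I, Chapter~4]{GM}. Polar multiplicities are defined through relative conormal spaces in \cite{Massey2}. Our contribution is the function $\psi$ and the reduction of every boundary question to one closed condition, Definition~\ref{bad}.

Section~\ref{s:prelim} gives the definitions and states the quoted results. Sections~\ref{s:prep} and~\ref{s:morse} contain the whole proof of the theorem. Section~\ref{s:polar} checks that $F_{g,f}$ is well defined, that Morsifications exist, and that the $\delta_\a$ are polar multiplicities. Section~\ref{s:alg} deduces the algebraic L\^e--Greuel formula.

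\section{Preliminaries}\label{s:prelim}

We write $\B_s\subset\C^N$ and $\D_s\subset\C$ for the closed ball and disc of radius $s$ about the origin, $\mathring\B_s$ and $\mathring\D_s$ for their interiors, and $D^k$ for a closed real $k$-ball.

\subsection{Critical points relative to $f$}

Let $X$ be a closed analytic subset of an open neighborhood $U$ of $0\in\C^N$. We extend $f$ and $g$ holomorphically to $U$ and put $V=X\cap f^{-1}(0)$. Fix a finite complex analytic Whitney stratification $(S_\a)$ of $X$, with connected strata, such that $V$ is a union of strata and $f$ is a submersion on the remaining ones. We keep this notation when $U$ is shrunk. For $x\in S_\a$ set
\[
K_x=T_xS_\a\cap\ker d_xf .
\]
On $V$ this is the tangent space of the stratum. For $z\ne0$, the fiber $Y_z=X\cap f^{-1}(z)$ is Whitney stratified by the sets $S_\a\cap Y_z$. They have complex dimension $n_\a=\dim S_\a-1$ and tangent spaces $K_x$.

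\begin{definition}
A point $x\in X$ is \emph{critical} for a smooth function $h$ on $U$ if $d_xh$ vanishes on $K_x$. The function $g$ has an \emph{isolated critical point with respect to $f$} if no point of $V\setminus\{0\}$ is critical for $g$.
\end{definition}

We assume this of $g$ throughout. The two Milnor fibers are
\[
F_f=Y_z\cap\B_\e,\qquad F_{g,f}=F_f\cap g^{-1}(u),
\]
where $|z|,|u|\ll\e\ll1$, $z\neq0$, and $u$ is not a critical value of $g$ on $F_f$.

\begin{definition}\label{morse}
A holomorphic function $h$ is \emph{Morse on $F_f$} if, at each critical point $p\in S_\a\cap F_f$:
\begin{enumerate}
\item the Hessian of $h|_{S_\a\cap Y_z}$ is nondegenerate;
\item $d_ph$ annihilates no limit at $p$ of tangent spaces of another stratum of $Y_z$.
\end{enumerate}
A \emph{Morsification of $g$ relative to $f$} is a holomorphic deformation $g_t$ of $g_0=g$ that is Morse on $F_f$ for $0<|t|\ll|z|\ll\e\ll1$. The number of its critical points on $S_\a\cap F_f$ is denoted by $\delta_\a$.
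\end{definition}

Conditions (1) and (2) make the critical points isolated, so $\delta_\a$ is finite.

\subsection{Four general results}

The first is Thom's condition $a_f$, in conormal form.

\begin{theorem}[\cite{BMM,Par}]\label{closed}
The set $\Lambda=\{(x,\xi)\in T^*U \mid x\in X,\ \xi(K_x)=0\}$ is closed.
\end{theorem}

Indeed, it suffices that $K_x\subset Q$ whenever $x_k\to x$ in $X$ and $K_{x_k}\to Q$. If $x\in V$ and $x_k\notin V$, this is the cited theorem. In the other cases it follows from Whitney's condition (a).

\begin{theorem}[Curve Selection Lemma \cite{Loj}]\label{curve}
If $E$ is semianalytic and $p\in\overline E$, there is a real analytic arc $\gamma$ with $\gamma(0)=p$ and $\gamma(\tau)\in E$ for small $\tau>0$.
\end{theorem}

\begin{theorem}[First Isotopy Lemma {\cite[\S11]{Mather}}, {\cite[I.1.5]{GM}}]\label{isotopy}
A proper smooth map from a Whitney stratified set to a manifold $W$ that is a submersion on every stratum is a locally trivial topological fibration. It is trivial if $W$ is diffeomorphic to a Euclidean space.
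\end{theorem}

Let $L_\a^\pm$ be the half links and $\mathcal L_\a$ the complex link of the stratum $S_\a\cap Y_z$. A normal slice to this stratum inside the hypersurface $f=z$ is also a normal slice to $S_\a$ in $X$. So these spaces depend only on $\a$ \cite[II.2.3]{GM}. The \emph{normal Morse data} of the stratum is the pair
\[
\mathcal N_\a=\bigl(\Cone(L_\a^+\cup_\partial L_\a^-),\,L_\a^-\bigr).
\]
It has the homotopy type of $(\Cone(\mathcal L_\a),\mathcal L_\a)$ \cite[II.2.4]{GM}.

\begin{theorem}[{\cite[I.3.2, I.3.5.4, I.3.7, I.3.11.1]{GM}}]\label{smt}
Let $\psi\colon U\to\R$ be smooth and proper on $Y_z$, and let $v_0<v_1$ be regular values of $\psi|_{Y_z}$. Suppose that the critical points with values in $[v_0,v_1]$ satisfy conditions (1) and (2) of Definition~\ref{morse}, with $\psi$ in place of $h$. Then $Y_z\cap\{\psi\le v_1\}$ is homeomorphic to the space obtained from $Y_z\cap\{\psi\le v_0\}$ by successively attaching one pair
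\[
(D^k,\partial D^k)\times D^{2n_\a-k}\times\mathcal N_\a
\]
for each of these critical points, where $S_\a$ contains the point and $k$ is its index.
\end{theorem}

In \cite{GM} the critical values are taken to be distinct. One arranges this by adding to $\psi$ small bump functions that are constant near the critical points. This changes neither the critical points nor the two sublevel sets.

\section{Preparation Lemmas}\label{s:prep}

Put $r(x)=\|x\|^2$, so that $\partial r=\sum\bar x_j\,dx_j$ and $dr=2\Re\partial r$. We use repeatedly that a complex linear form vanishes on a complex subspace if and only if its real part does.

\begin{definition}\label{bad}
Let $h$ be holomorphic. A point $x\in X$ is \emph{bad} for $h$ if there is a nonzero pair $(a,\lambda)\in[0,\infty)\times\C$ such that
\begin{equation}\label{eq:bad}
\lambda h(x)\in[0,\infty)\qquad\text{and}\qquad (a\,\partial r+\lambda\,dh)|_{K_x}=0 .
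\end{equation}
\end{definition}

\begin{remark}\label{rem:bad}
(1) A critical point of $h$ is bad: take $a=0$ and a suitable $\lambda$ of modulus one.

(2) If $h(x)=0$ and $x$ is not bad, then $(dh,dr)\colon K_x\to\C\times\R$ is onto. Otherwise a nontrivial relation $\frac a2\,dr+\Re(\lambda\,dh)=0$ holds on $K_x$. After a change of sign $a\ge0$, and \eqref{eq:bad} follows.
\end{remark}

\begin{lemma}\label{shell}
For every sufficiently small $\e>0$ there is $\eta>0$ with the following property. If $h$ is holomorphic and $|h-g|<\eta$ on $\mathring\B_{3\e}$, then $h$ has no bad point $x$ with
\[
\e/3\le\|x\|\le2\e\qquad\text{and}\qquad|f(x)|<\eta .
\]
\end{lemma}

\begin{proof}
We first show that $g$ has no bad point on $V\setminus\{0\}$ near the origin. Otherwise such points accumulate at $0$ within one stratum $S\subset V$. Consider the triples $(x,a,\lambda)$ with $x\in S\setminus\{0\}$, $a\ge0$ and $a^2+|\lambda|^2=1$ that satisfy \eqref{eq:bad} for $h=g$. They form a semianalytic set, since the conormal bundle of $S$ is a difference of analytic sets. The pairs $(a,\lambda)$ range over a compact set, so Theorem~\ref{curve} gives an analytic arc $(x(\tau),a(\tau),\lambda(\tau))$ of such triples for $\tau>0$, with $x(0)=0$. As $x(\tau)$ is not critical for $g$, we have $a(\tau)>0$. Evaluating \eqref{eq:bad} on $x'(\tau)$ and taking real parts, we get
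\[
\tfrac12\,a\,(r\circ x)'+\Re\bigl(\lambda\,(g\circ x)'\bigr)=0 .
\]
A real analytic function that vanishes at $0$ and is positive for $\tau>0$ has positive derivative for small $\tau>0$. So the first term is positive. The second term is zero if $g\circ x\equiv0$. If not, it equals $\lambda\,(g\circ x)\,(\log|g\circ x|)'$, which is nonnegative by the same fact applied to $|g\circ x|^2$. This is a contradiction.

Now take $\e$ so small that $\B_{3\e}\subset U$ and $g$ has no bad point on $V\cap\B_{2\e}\setminus\{0\}$. If no $\eta$ works, there are functions $h_k\to g$, converging uniformly on $\mathring\B_{3\e}$, with bad points $x_k$ in the shell $\e/3\le\|x\|\le2\e$ and $f(x_k)\to0$. By Cauchy's estimates, $dh_k\to dg$ uniformly on the shell. Normalize the pairs $(a_k,\lambda_k)$ to have length one, and pass to a subsequence along which $(x_k,a_k,\lambda_k)$ converges. By Theorem~\ref{closed}, condition \eqref{eq:bad} holds in the limit. This gives a bad point of $g$ on $V$ in the shell, contrary to the choice of $\e$.
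\end{proof}

\begin{convention}\label{conv}
Let $g_t$ be a holomorphic deformation of $g$. Fix $\e$ and $\eta<1/4$ as in Lemma~\ref{shell}, with $\e$ so small that $|g|<1/4$ on $\B_{3\e}$ and the deformation is defined near $\B_{3\e}\times\{0\}$. Replace $U$ by $\mathring\B_{3\e}$. Fix $z$ with $0<|z|<\eta$, and $u$ with $|u|<\eta/2$ that is not a critical value of $g$ on $F_f$. Write $Y=Y_z$ and $h_t=g_t-u$.
\end{convention}

\begin{lemma}\label{slice}
There is $c\in(0,1)$ such that, for $|t|<c$:
\begin{enumerate}
\item $|h_t-g|<\eta$ on $U$, and $|h_t|>c$ at every critical point of $h_t$ in $F_f$;
\item for every continuous function $R\colon\D_c\to[\e/2,\e]$, the set
\begin{equation}\label{eq:tube}
\{x\in Y\mid |h_t(x)|\le c,\ \|x\|\le R(h_t(x))\}
\end{equation}
is homeomorphic to $F_{g,f}\times\D_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $(x,t)$ with $x\in F_f$ critical for $h_t$ form a closed set, and $h_0(x)\ne0$ at those with $t=0$. Since $F_f$ is compact, we can choose $c$ so that, for $|t|<c$, we have $|h_t|\ge2c$ at these critical points and $|h_t-g|+2c<\eta$ on $U$. This gives (1).

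For (2), put $W=\mathring\D_{2c}\times\mathring\D_c\times(\e/3,2\e)$ and consider
\[
Z=\{(x,t,s)\mid x\in Y,\ \|x\|\le s,\ (h_t(x),t,s)\in W\},\qquad P(x,t,s)=(h_t(x),t,s).
\]
The map $P\colon Z\to W$ is proper, because $Y\cap\B_{2\e}$ is compact. The hypersurface $\|x\|=s$ is transverse to the strata of $Y\times\C\times\R$, since $s$ varies freely. So $Z$ is Whitney stratified by the conditions $x\in S_\a$ and either $\|x\|<s$ or $\|x\|=s$. On a stratum of the first kind, $P$ is a submersion wherever $dh_t\neq0$ on $K_x$. On one of the second kind, it is a submersion wherever $(dh_t,dr)$ is onto on $K_x$.

Take $(x,t,s)\in Z$ and put $w=h_t(x)$. If $\|x\|\le\e/3$, the stratum is of the first kind, and $x$ is not critical for $h_t$ because $|w|<2c$. If $\|x\|>\e/3$, then $x$ is not bad for $h_t-w$, by Lemma~\ref{shell}. Hence $(dh_t,dr)$ is onto on $K_x$, by Remark~\ref{rem:bad}(2). Thus $P$ is a submersion on every stratum, and by Theorem~\ref{isotopy} it is a trivial fibration. Its fiber is $P^{-1}(0,0,\e)\cong F_{g,f}$.

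Finally, $x\mapsto(x,t,R(h_t(x)))$ is a homeomorphism from the set \eqref{eq:tube} onto the inverse image under $P$ of the disc $\{(w,t,R(w))\mid w\in\D_c\}\subset W$.
\end{proof}

\section{The Morse function and the theorem}\label{s:morse}

Choose a smooth function $\rho\colon[0,3\e)\to[0,\infty)$ such that
\[
\rho=0\ \text{ on }[0,\e/2],\qquad \rho'>0\ \text{ on }(\e/2,3\e),\qquad \rho(\e)=1,\qquad \lim_{s\to3\e}\rho(s)=\infty .
\]
We denote by $\rho^{-1}\colon[0,1]\to[\e/2,\e]$ the inverse of its restriction to $[\e/2,\e]$. Let $c$ be as in Lemma~\ref{slice}, fix $t$ with $|t|<c$, and write $h=h_t$. Then $|h|<1/2$ on $U$. Define
\[
\psi\colon U\to[0,\infty),\qquad \psi(x)=|h(x)|^2+\rho(\|x\|)\,\bigl(1-|h(x)|^2\bigr).
\]

\begin{lemma}\label{psi}
The function $\psi$ is proper on $Y$, and:
\begin{enumerate}
\item $Y\cap\{\psi\le1\}=F_f$;
\item $Y\cap\{\psi\le c^2\}$ is homeomorphic to $F_{g,f}\times D^2$;
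\item the critical points of $\psi$ on $Y\cap\{c^2\le\psi\le1\}$ are exactly the critical points of $h$ in $F_f$. Near each of them $\psi=|h|^2$ and $c^2<\psi<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Properness follows from $\psi\ge\frac34\rho$, and (1) from the identity $\psi-1=(\rho-1)(1-|h|^2)$. The set in (2) is the set \eqref{eq:tube} for
\[
R(w)=\rho^{-1}\Bigl(\frac{c^2-|w|^2}{1-|w|^2}\Bigr),
\]
so (2) follows from Lemma~\ref{slice}(2).

For (3), let $x\in F_f$ with $\psi(x)>0$, and suppose first that $\|x\|\ge\e/2$. At $x$ we have
\[
\partial\psi=a\,\partial r+\lambda\,dh,\qquad a=\frac{(1-|h|^2)\,\rho'}{2\|x\|}\ge0,\qquad \lambda=(1-\rho)\,\bar h,
\]
and $\lambda h=(1-\rho)|h|^2\ge0$. The pair $(a,\lambda)$ is nonzero: if $a=0$, then $\|x\|=\e/2$ and $|\lambda|^2=\psi(x)>0$. By Lemma~\ref{shell}, $x$ is not bad for $h$. Therefore it is critical neither for $\psi$ nor for $h$.

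If $\|x\|<\e/2$, then $\psi=|h|^2$ near $x$ and $\partial\psi=\bar h\,dh$ with $h(x)\ne0$. So $x$ is critical for $\psi$ exactly when it is critical for $h$. By Lemma~\ref{slice}(1), every critical point of $h$ in $F_f$ satisfies $c<|h|<1/2$, and (3) follows.
\end{proof}

\begin{theorem}[L\^e, Nu\~no-Ballesteros, Seade]\label{main}
Let $f,g\colon(X,0)\to(\C,0)$ be holomorphic functions on a complex analytic germ, and suppose that $g$ has an isolated critical point with respect to $f$. Let $g_t$ be any Morsification of $g$ relative to $f$, with $\delta_\a$ critical points on $S_\a\cap F_f$. Then $F_f$ is homeomorphic to a space obtained from $F_{g,f}\times D^2$ by attaching, for each $\a$, exactly $\delta_\a$ copies of
\[
(D^{n_\a},\partial D^{n_\a})\times D^{n_\a}\times\bigl(\Cone(L_\a^+\cup_\partial L_\a^-),\,L_\a^-\bigr).
\]
Up to homotopy, the last factor may be replaced by $(\Cone(\mathcal L_\a),\mathcal L_\a)$.
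\end{theorem}

\begin{proof}
Take $t\ne0$ so small that $|t|<c$ and $h=g_t-u$ is Morse on $F_f$. By Lemma~\ref{psi}(3), $c^2$ and $1$ are regular values of $\psi|_Y$, and the critical points between these levels are those of $g_t$ on $F_f$.

Let $p\in S_\a\cap F_f$ be one of them. Since $h(p)\ne0$, we may apply the holomorphic Morse lemma to $\log h$. It gives coordinates $y_1,\dots,y_{n_\a}$ on $S_\a\cap Y$, centered at $p$, in which
\[
\psi=|h|^2=|h(p)|^2\exp\bigl(2\Re(y_1^2+\dots+y_{n_\a}^2)\bigr).
\]
So $p$ is nondegenerate of index $n_\a$. Moreover $d_p\psi=2\Re(\overline{h(p)}\,d_ph)$, and limits of tangent spaces of strata of $Y$ are complex subspaces. Hence $\psi$ inherits condition (2) of Definition~\ref{morse} from $h$.

Now apply Theorem~\ref{smt} with $v_0=c^2$ and $v_1=1$. The two sublevel sets are identified in Lemma~\ref{psi}. The last assertion follows from the homotopy type of $\mathcal N_\a$.
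\end{proof}

Attaching a pair adds its relative Euler characteristic, so we obtain the stratified L\^e--Greuel formula.

\begin{corollary}\label{euler}
Under the same hypotheses,
\[
\chi(F_f)-\chi(F_{g,f})=\sum_\a(-1)^{n_\a}\,\delta_\a\,\chi\bigl(\Cone(\mathcal L_\a),\mathcal L_\a\bigr).
\]
\end{corollary}

\section{Polar curves and relative Morsifications}\label{s:polar}

The proof above works for every choice of $(u,z)$ and $g_t$. We now check that such choices exist, and that $F_{g,f}$ and $\delta_\a$ do not depend on them. We keep $\e$, $\eta$ and $U$ from Convention~\ref{conv}.

We use standard facts on proper holomorphic maps between analytic subsets of open sets in affine spaces \cite{Chirka}. Such a map has finite fibers and analytic image. If the source has pure dimension $k$ and the target is a connected $k$-manifold, the map is a branched covering, unramified off a proper analytic subset of the target.

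For $S_\a\not\subset V$, let $\Lambda_\a$ be the part of $\Lambda$ over $S_\a$. It is a vector bundle of rank $N-n_\a$, hence a manifold of dimension $N+1$. Its closure $\overline\Lambda_\a\subset\Lambda$ is the relative conormal space of $f$ on $\overline S_\a$. It is analytic of pure dimension $N+1$, and $\overline\Lambda_\a\setminus\Lambda_\a$ is analytic of smaller dimension. Define the polar set and its image by
\[
\Gamma=\Bigl\{x\in\mathring\B_\e \Bigm| |f(x)|<\eta,\ (x,d_xg)\in\textstyle\bigcup_\a\overline\Lambda_\a\Bigr\},\qquad \Delta=\Phi(\Gamma).
\]

\begin{proposition}\label{fibration}
The sets $\Gamma$ and $\Delta$ are analytic of dimension at most one, and $g$ has finitely many critical points on $F_f$. The restriction of $\Phi$ to $X\cap\B_\e$ is a locally trivial fibration over the connected set $\bigl(\mathring\D_{\eta/2}\times(\mathring\D_\eta\setminus\{0\})\bigr)\setminus\Delta$. In particular, the homeomorphism type of $F_{g,f}$ does not depend on $(u,z)$.
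\end{proposition}

\begin{proof}
The points of the analytic set $\Gamma$ are critical for $g$, so $\Gamma\subset\B_{\e/3}$ by Lemma~\ref{shell}. Hence $f\colon\Gamma\to\mathring\D_\eta$ and $\Phi\colon\Gamma\to\C\times\mathring\D_\eta$ are proper. The critical points of $g$ on $F_f$ are the points of $\Gamma\cap Y_z$, so the first assertion follows.

Over the given base, $\Phi$ is a submersion on each $S_\a\cap\mathring\B_\e$, by the definition of $\Delta$. At a point $x$ of the sphere with $\Phi(x)=(u,z)$, the map $(dg,dr)$ is onto on $K_x$, by Lemma~\ref{shell} and Remark~\ref{rem:bad}(2) applied to $g-u$. So the sphere is transverse to the stratum, and $\Phi$ is a submersion on their intersection. Theorem~\ref{isotopy} now applies.
\end{proof}

The fiber does not depend on the small radius $\e$ either, because the fibration $P$ in Lemma~\ref{slice} has the radius among its parameters.

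Let $\Omega$ be the convex open set of pairs $(z,\ell)$, where $|z|<\eta$ and $\ell$ is a linear form with $|\ell|<\eta/2$ on $\B_{3\e}$. Consider
\[
\pi_\a\colon\overline\Lambda_\a\cap\{\|x\|<\e\}\longrightarrow\C\times(\C^N)^*,\qquad\pi_\a(x,\xi)=(f(x),\,\xi-d_xg).
\]

\begin{proposition}\label{multiplicity}
Each $\pi_\a$ is a branched covering over $\Omega$, possibly of degree zero. For every Morsification, $\delta_\a=\deg\pi_\a$. For a general linear form $\ell$, the family $g+t\ell$ is a Morsification.
\end{proposition}

\begin{proof}
Let $g_t$ be any deformation, and let $T$ be an open disc about $0$ on which $|g_t-g|<\eta/2$. Put
\[
\Pi_\a(x,\xi,t)=(f(x),\,\xi-d_xg_t,\,t).
\]
If $\Pi_\a(x,\xi,t)=(z,\ell,t)\in\Omega\times T$, then $x$ is critical for $g_t+\ell$, so $\|x\|<\e/3$ by Lemma~\ref{shell}. Thus $\Pi_\a$ is proper over $\Omega\times T$, and $\pi_\a$ is proper over $\Omega$. Both are branched coverings. Call a fiber of either map \emph{regular} if all its points have $(x,\xi)\in\Lambda_\a$ and the map is locally biholomorphic there. The cardinality of a regular fiber is the degree. A regular fiber of $\pi_\a$ is also one of $\Pi_\a$, over $t=0$, so $\deg\Pi_\a=\deg\pi_\a$.

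The conic analytic set $\overline\Lambda_\a\setminus\Lambda_\a$ has finitely many components over $\B_\e$. For small $z\ne0$ none of them lies in $\{f=z\}$. Over $\mathring\B_\e$, the set $\overline\Lambda_\a\cap\{f=z\}$ then has pure dimension $N$, and its part outside $\Lambda_\a$ has smaller dimension. So it is the closure of the conormal bundle of $S_\a\cap Y_z$. Consequently, condition (2) of Definition~\ref{morse} for $g_t+\ell$ says that, for every $\a$, the fiber of $\Pi_\a$ over $(z,\ell,t)$ lies in $\Lambda_\a\times T$. Condition (1) says that the graph of $d(g_t+\ell)$ is transverse to these conormal bundles, that is, $\Pi_\a$ is locally biholomorphic along the fiber.

Hence $g_t+\ell$ is Morse on $F_f$ exactly when all these fibers are regular. In that case it has $\deg\pi_\a$ critical points on $S_\a\cap F_f$. Taking $\ell=0$ gives $\delta_\a=\deg\pi_\a$.

Finally, the fibers of all the $\pi_\a$ are regular outside a proper analytic subset $H\subset\Omega$. Choose $\ell$ such that $(z_0,\ell)\in\Omega\setminus H$ for some $z_0$. Near the origin, the pairs $(z,t)$ with $(z,t\ell)\in H$ lie on a plane curve. For small $z\ne0$ this curve meets $\{z\}\times\C$ in a discrete set. So $g+t\ell$ is Morse on $F_f$ for $0<|t|\ll|z|\ll\e$.
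\end{proof}

\begin{remark}
If $g$ is already Morse on $F_f$, the constant deformation is a Morsification. Then $\delta_\a$ is the intersection number of $\{f=0\}$ with the reduced curve $\overline{\Gamma\cap S_\a}$. This is the situation of the general linear forms in \cite[Theorem~4.5]{LNS}.
\end{remark}

\section{The algebraic formula}\label{s:alg}

For completeness we deduce \cite[Theorem~6.1]{LNS}; the argument for this step is essentially the original one. Suppose that $X$ is reduced of pure dimension $n+1$, with ideal $(\phi_1,\dots,\phi_k)$. Let $J\subset\mathscr O_X$ be generated by the minors of size $N-n+1$ of the Jacobian matrix of $(\phi_1,\dots,\phi_k,f,g)$.

\begin{corollary}
If $\operatorname{Sing}X\subset f^{-1}(0)$ and $g$ has an isolated critical point with respect to $f$, then
\[
\chi(F_f)-\chi(F_{g,f})=(-1)^n\dim_\C\frac{\mathscr O_{X,0}}{(f)+(J:f^\infty)} .
\]
\end{corollary}

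\begin{proof}
We may take the components of the manifold $X\setminus V$ as strata. The Whitney conditions persist, since the old open strata are dense in them. Their complex links are empty. By Corollary~\ref{euler}, the left side is $(-1)^n\delta$, where $\delta$ counts the critical points of a Morsification on $F_f$. By conservation of the Milnor number,
\[
\delta=\sum_{x\in F_f}\dim_\C\mathscr O_{X,x}/\bigl((f-z)+J\bigr).
\]
The ideal $J:f^\infty$ agrees with $J$ off $V$. Its zero set is the closure of $\Gamma\setminus V$, which meets $V$ at most in the origin. So $A=\mathscr O_{X,0}/(J:f^\infty)$ is a finite $\C\{f\}$-module. It is torsion free by saturation, hence free. Its rank is $\dim_\C A/fA$ when computed at $f=0$, and $\delta$ when computed at $f=z$.
\end{proof}

\end{document}
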